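# Multicolor discrepancy beyond the Hadamard bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Meka proved that for every $k\ge2$ some hypergraph with $n$ edges has $k$-color discrepancy at least $\sqrt{n-1}/16$. For all large $n$, uniformly in $k$, we raise this to $0.295\sqrt n$, and to $0.3075\sqrt n$ when $k$ is even or $k\ge50$. Both constants exceed $1/4$, the limit of the usual Hadamard argument. The proof also gives $n\times n$ sign matrices of discrepancy greater than $1.23\sqrt n$ for all large $n$. The best previous asymptotic lower bound on the constant in Spencer's theorem was $1.0000002$, due to Reis and Song.

## 1. Introduction

For $M\in[0,1]^{n\times m}$, the $k$-color and $p$-weighted discrepancies [DS] are
$$\operatorname{disc}(M,k)=\min_{\chi:[m]\to[k]}\max_{j\in[k]}\big\|M\big(\mathbf 1_{\chi^{-1}(j)}-\tfrac1k\mathbf 1\big)\big\|_\infty,\qquad \operatorname{wdisc}_p(M)=\min_{x\in\{0,1\}^m}\|M(x-p\mathbf 1)\|_\infty .$$
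Clearly $\operatorname{disc}(M,k)\ge\operatorname{wdisc}_{1/k}(M)$.

**Previous results.** Extending Spencer's theorem [Sp], Doerr and Srivastav [DS] gave the upper bound $O(\sqrt n)$ for $k$-color discrepancy, and the lower bound $\Omega(\sqrt{n/k})$. Caragiannis, Larsen and Shyam [CLS] improved the latter to $\Omega(\sqrt{n/\log k})$. Manurangsi and Meka [MM] proved the lower bound $\sqrt{n-1}/16$ for all $k\ge2$ and all $p\in(0,1)$. This settles the order of magnitude and leaves the constant open.

The proof in [MM] replicates the columns of $\frac12(\mathbf 1\mathbf 1^T+H)$, where $H$ is a Hadamard matrix, and bounds the Euclidean norm of the error. When $n$ is a power of two it gives $\sqrt{n-1}/8$, and the same computation gives $\sqrt{n-1}/4$ if $k$ is also even. It cannot give a constant above $1/4$, since a balanced rounding has root-mean-square error at most $\sqrt n/4+O(1)$.

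For sign matrices, this barrier corresponds to the bound $\min_{x\in\{\pm1\}^n}\|Hx\|_\infty\ge\sqrt n$ of Olson and Spencer [OS], which is asymptotically tight for Sylvester matrices [Sch]. Small matrices with better ratios are known, but the first asymptotic improvement is recent. Reis and Song [RS] obtained $1.0000002\sqrt n$ for large powers of two. They also proved the upper bound $2.9992\sqrt n+4$.

**New results.**

**Theorem 1.** There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $p\in(0,1)$, some $0/1$ matrix $M$ with $n$ rows satisfies
$$\operatorname{wdisc}_p(M)>0.295\sqrt n .$$
If $p\le1/50$, or $p=1/k$ with $k$ even, the constant can be replaced by $0.3075$. In particular, for every $k\ge2$ some hypergraph with $n$ edges has $k$-color discrepancy greater than $0.295\sqrt n$, and greater than $0.3075\sqrt n$ if $k$ is even or $k\ge50$.

**Theorem 2.** For all large $n$ there is $M\in\{\pm1\}^{n\times n}$ with $\|Mx\|_\infty>1.23\sqrt n$ for every $x\in\{\pm1\}^n$. If $n$ is a power of two, $M$ can be taken to be a Hadamard matrix.

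By [MS, Theorem 3.1], the bounds of Theorem 1 also apply to consensus $1/k$-division up to $c$ goods. We do not compute $n_0$, and we do not claim that the constants are optimal.

**Method.** Column replication is taken from [MM]. The new ingredient is a first-moment analysis of a randomized version of Sylvester's doubling construction. With overwhelming probability, the doubling splits a fixed vector into blocks whose entries look Gaussian. Such a block is exponentially unlikely to be mapped into a small cube, unless much of its norm sits on few coordinates. There are few sparse patterns, so we can control all of them simultaneously. A theta-function estimate then bounds the total contribution of the lattice vectors near each pattern.

Throughout, $|\cdot|$ is the Euclidean norm and logarithms are natural.

## 2. Reduction to a lattice statement

Call $n$ *$D$-admissible* if $n/2^D$ is the order of a Hadamard matrix.

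**Theorem 3.** Let $(C_0,\sigma_0)$ be $(1.23,\frac1{200})$ or $(1.18,\frac1{12})$. There are $C\in(C_0,2)$ and $D\in\mathbb N$ such that the following holds for all large $D$-admissible $n$. For every $\sigma\in[-\sigma_0,\sigma_0]$, with $w=\frac12-2\sigma$, there is a Hadamard matrix $H$ of order $n$ such that
$$\|H(z-w\mathbf 1)\|_\infty>\tfrac C2\sqrt n\quad\text{for all }z\in\mathbb Z^n\text{ with }\Big|\sigma\sum_i(z_i-w)\Big|\le\sqrt n .$$

All numbers $2^a12^b$ are Hadamard orders, and $\log12/\log2$ is irrational. Hence for every large $n$ there is a $D$-admissible $N<n$ with $N=(1-o(1))n$.

*Proof of Theorem 1.* By symmetry assume $p\le1/2$. Let $t\ge1$ be an integer nearest to $1/(2p)$, and write $w=tp=\frac12-2\sigma$. Then $|w-\frac12|\le\min(\frac p2,\frac16)$. So $|\sigma|\le\frac1{12}$ always, and $|\sigma|\le\frac1{200}$ in the two special cases.

Take $H$ of order $N$ from the corresponding case of Theorem 3. After negating rows, we may assume that its first column is $\mathbf 1$. Add an all-ones row to $\frac12(\mathbf 1\mathbf 1^T+H)$, replicate each column $t$ times, and repeat rows until there are $n$. Call the result $M$.

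Suppose $x$ is a $0/1$ vector with $\|M(x-p\mathbf 1)\|_\infty\le\Delta:=C_0\sqrt n/4$. Let $z_i$ count the selected copies of column $i$, and put $s=\sum_i(z_i-w)$. Then
$$|s|\le\Delta,\qquad \|H(z-w\mathbf 1)+s\mathbf 1\|_\infty\le2\Delta .$$
Obtain $z'$ by adding to $z_1$ an integer nearest to $s$. Both $\|H(z'-w\mathbf 1)\|_\infty$ and $|\sum_i(z'_i-w)|$ are at most $2\Delta+\frac12$. For large $n$ this is at most $\frac C2\sqrt N\le\sqrt N$, contradicting Theorem 3. ∎

*Proof of Theorem 2.* With $\sigma=0$, Theorem 3 gives $\|Hx\|_\infty>C\sqrt N$ for every vector $x$ of odd integers, where $C>1.23$. This covers large admissible orders, including powers of two.

For other $n$, add $n-N$ copies of the first column of $H$, and repeat rows to get a square matrix. A signing then produces $Hx$ with $x_1\in\mathbb Z$ and all other $x_i=\pm1$. Changing $x_1$ by at most one makes it odd, so $\|Hx\|_\infty>C\sqrt N-1>1.23\sqrt n$. ∎

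The rest of the paper proves Theorem 3.

## 3. The random matrix

Let $n$ be $D$-admissible. Take the complete binary tree of depth $D$. A node $\nu$ at depth $j$ has *size* $n_\nu=n/2^j$, and its children are $\nu0,\nu1$. Give each node an independent uniformly random signed permutation matrix $R_\nu$ of order $n_\nu$.

Let $U_0$ be a Hadamard matrix of order $n/2^D$, scaled to be orthogonal. Write $B=\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}$ in any even dimension. Define
$$O_\nu=U_0R_\nu\ \text{ at leaves},\qquad O_\nu=\begin{pmatrix}O_{\nu0}&0\\0&O_{\nu1}\end{pmatrix}BR_\nu\ \text{ elsewhere}.$$
By induction, $O_\nu$ is orthogonal with entries $\pm n_\nu^{-1/2}$. Put $O=O_{\rm root}$. Then $H=\sqrt n\,O$ is a Hadamard matrix.

For $y\in\mathbb R^n$, set $y_{\rm root}=y$ and $(y_{\nu0},y_{\nu1})=BR_\nu y_\nu$. A *cut* is a set $T$ of nodes meeting every root-to-leaf path exactly once. For a cut $T$:

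- The map $Q_T:y\mapsto(y_\nu)_{\nu\in T}$ is orthogonal. It is determined by the $R_\nu$ strictly above $T$.
- $Oy$ is the concatenation of the vectors $O_\nu y_\nu$ for $\nu\in T$.
- The matrices $O_\nu$, $\nu\in T$, are independent of each other and of the permutations strictly above $T$.

For $u\in\mathbb R^N$, let $\mu_u$ be the law of a uniformly random coordinate of $u$ multiplied by a random sign. Its characteristic function is
$$\varphi_u(\xi)=\frac1N\sum_i\cos(\xi u_i).$$

We use the standard concentration inequality for permutations ([Ma], with Azuma's inequality for the signs). Suppose a function of a uniform signed permutation $R$ of order $N$ changes by $O(1/N)$ under a transposition or a sign flip. Then it deviates from its mean by more than $\theta$ with probability at most $2e^{-\Omega(\theta^2N)}$.

Consequently, for fixed $\theta>0$, each of the following fails with probability $e^{-\Omega_\theta(N)}$, uniformly in $u,u'\in\mathbb R^N$ and $\xi\in\mathbb R$.

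- **(S)** If $(u^0,u^1)=BRu$, then $|\varphi_{u^i}(\xi)-\varphi_u(\xi/\sqrt2)^2|\le\theta$ for $i=0,1$.
- **(M)** If $v=B(Ru,u')$, then $|\varphi_v(\xi)-\varphi_u(\xi/\sqrt2)\varphi_{u'}(\xi/\sqrt2)|\le\theta$.

Indeed, the identity $\cos(a+b)+\cos(a-b)=2\cos a\cos b$ shows that the means equal the stated products. In (S) there is an error $O(1/N)$ from sampling without replacement.

### Most blocks become Gaussian

Call $u\in\mathbb R^N$ *overloaded* if $|u|^2>N$. Call it *$\eta$-Gaussian* if it is not overloaded and, for some $b\in[0,1]$,
$$|\varphi_u(\xi)-e^{-b\xi^2/2}|<\eta\quad\text{for all }\xi\in F_\eta:=\eta\mathbb Z\cap[-1/\eta,1/\eta].$$
Given $y$, a node $\nu$ is *settled* if $y_\nu$ is overloaded or $\eta$-Gaussian. Given also $r\in\mathbb N$, define the cut $T(y)$ as follows. On each root-to-leaf path, take the first settled node of depth greater than $r$, or the leaf if there is none.

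**Lemma 4.** For all $\varepsilon,\eta>0$ and $r\in\mathbb N$ there is $D>r$ such that, for large $n$ and every $y\in\mathbb R^n$, the unsettled nodes of $T(y)$ have total size at most $\varepsilon n$ with probability at least $1-e^{-4n}$.

*Proof.* The symmetric probability measures with second moment at most $1$ form a weakly compact set. For each such $\mu$, the central limit theorem gives $j$ and $b\in[0,1]$ with
$$\big|\hat\mu(2^{-j/2}\xi)^{2^j}-e^{-b\xi^2/2}\big|<\eta/2\qquad(\xi\in F_\eta).$$
This condition is open in $\mu$. By compactness, we can always take $j\le d$ for some $d=d(\eta)\ge1$.

Say that a node $\nu$ *fails* if some downward path of length $d$ from $\nu$ contains no settled node, endpoints included. We claim that, given $y_\nu$, this has probability at most $e^{-\kappa n_\nu}$ for large $n_\nu$, where $\kappa=\kappa(\eta)>0$.

The claim is trivial if $y_\nu$ is overloaded. Otherwise choose $j\le d$ for $\mu_{y_\nu}$. Apply (S) at every split in the first $j$ levels of the subtree of $\nu$. Use the frequencies $2^{-i/2}\xi$ with $0\le i\le d$ and $\xi\in F_\eta$, and take $\theta=2^{-d-1}\eta$. At each level the error is at most doubled and then increased by $\theta$. So, except with probability $e^{-\kappa n_\nu}$, every node $j$ levels below $\nu$ is settled. This proves the claim.

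Put $d_i=r+1+id$ and $D=d_J$, where $\kappa\varepsilon J\ge5$. Given the permutations at depths less than $d_i$, the nodes at depth $d_i$ fail independently. Their failures are determined by the permutations at depths less than $d_{i+1}$. A union bound over sets of nodes shows that the failing nodes at depth $d_i$ have total size above $\varepsilon n$ with conditional probability at most $2^{2^D}e^{-\kappa\varepsilon n}$.

If the conclusion of the lemma fails, this happens for every $0\le i<J$. The probability of that is $O(e^{-5n})$. ∎

### Pulling a fixed vector back from a cut

Fix a finite set $\Xi\subset\mathbb R$. Call $S\in\mathbb R^n$ *$\varepsilon$-regular* if $|\sum_iS_i|\le\varepsilon n$ and, for all $\xi\in\Xi$,
$$\Big|\sum_i\sin(\xi S_i)\Big|\le\varepsilon n,\qquad \varphi_S(\xi)\ge\exp\Big(-\frac{\xi^2|S|^2}{2n}\Big)-\varepsilon .$$

**Lemma 5.** There are $r\in\mathbb N$ and $\kappa>0$, depending only on $\varepsilon$ and $\Xi$, with the following property. Let $T$ be a cut whose nodes all have depth greater than $r$. Let $c=(c_\nu)_{\nu\in T}$ be a fixed vector with $|c_\nu|^2\le n_\nu$ for all $\nu\in T$. Then, for large $n$, $Q_T^{-1}c$ is $\varepsilon$-regular with probability at least $1-e^{-\kappa n}$.

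It is essential that $\kappa$ does not depend on $D$ or $T$.

*Proof.* Set $S_\nu=c_\nu$ on $T$, and $S_\nu=R_\nu^{-1}B(S_{\nu0},S_{\nu1})$ above $T$. Then $S:=S_{\rm root}=Q_T^{-1}c$, and $|S_\nu|^2\le n_\nu$ at all these nodes. The bounds on $\sum S_i$ and $\sum\sin(\xi S_i)$ follow from Hoeffding's inequality for the signs of $R_{\rm root}$.

If $\nu$ has depth $j<r$, then $\nu0$ is strictly above $T$. We may therefore apply (M) at $\nu$, using the randomness of $R_{\nu0}$. Do so at the frequencies $2^{-j/2}\xi$, $\xi\in\Xi$, with $\theta=2^{-r-1}\varepsilon$. There are fewer than $2^r$ such nodes, and all factors have absolute value at most $1$, so the errors add. Except with probability $e^{-\Omega(n)}$, at a rate depending only on $r$ and $\varepsilon$,
$$\varphi_S(\xi)\ge\prod_{\operatorname{depth}\nu=r}\varphi_{S_\nu}(2^{-r/2}\xi)-\varepsilon/2 .$$

Choose $r$ so that $\xi^2\le2^r$ and $\xi^42^{-r}\le\varepsilon/2$ for all $\xi\in\Xi$. Since $\cos x\ge1-x^2/2$, the factor at $\nu$ is at least $1-a_\nu$, where
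$$a_\nu=\frac{\xi^2|S_\nu|^2}{2n}\le\xi^22^{-r}\le1 .$$
Finally,
$$\prod(1-a_\nu)\ge e^{-\sum a_\nu}-\sum a_\nu^2\ge e^{-\xi^2|S|^2/(2n)}-\varepsilon/2 .\qquad∎$$

## 4. A Gaussian block rarely lands in the cube

Fix
$$\alpha=1.85,\qquad\beta=0.816,\qquad\Lambda=\alpha+\beta=2.666,$$
and for $t\in[0,1]$ define
$$h(t)=\inf_{a\ge0}\Big\{\log\int_{-1}^1e^{av^2}dv-at\Big\}.$$

**Lemma 6.** For $0<b\le t\le1$,
$$\min\{0,\ h(t)-\tfrac12\log(2\pi eb)\}\le\beta(1-t)-\alpha b .$$

*Proof.* We first show that
$$\int_0^1e^{av^2}dv\le e^{a/3+a^2/20}\qquad(a\ge0).\tag{1}$$
The coefficient of $a^j/j!$ is $1/(2j+1)$ on the left. On the right it is $m_j$, where $m_0=1$, $m_1=1/3$ and $m_{j+1}=m_j/3+jm_{j-1}/10$. To five decimals,
$$(m_2,\dots,m_7)=(0.21111,\ 0.13704,\ 0.10901,\ 0.09115,\ 0.08489,\ 0.08299).$$
The recurrence gives $m_j\ge0.08$ for all $j\ge6$, so $m_j\ge1/(2j+1)$ for $j\ge5$. Hence the right side of (1) minus the left side is at least
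$$10^{-3}a^2\,(5.5-a-0.09a^2+0.01a^4+0.003a^5).$$
For $a\le4$, we have $a+0.09a^2<5.5$. For $a\ge4$, we have $0.01a^4+0.003a^5\ge0.35a^2\ge a+0.09a^2$. This proves (1).

Taking $a=10(t-\frac13)_+$ in (1) gives the first bound below. Using $v^2\le|v|$ and $a=1/(1-t)$ gives the second:
$$h(t)\le\log2-5(t-\tfrac13)_+^2,\qquad h(t)\le\log(2e(1-t)).\tag{2}$$
Letting $a\to\infty$ likewise gives $h(1)=-\infty$.

The lemma is therefore trivial if $t=1$ or if $b\le b_0:=\beta(1-t)/\alpha$. Otherwise $0<b_0<b\le t$, which forces $t>\beta/\Lambda>0.3$. We show that
$$\tfrac12\log(2\pi eb)-h(t)+\beta(1-t)-\alpha b\ge0 .$$
This expression is concave in $b$, so it suffices to check $b=t$ and $b=b_0$.

*The endpoint $b=t$.* Since $\Lambda<8/3$, the expression is at least
$$G(t)=\tfrac12\log(\pi et/2)+5(t-\tfrac13)_+^2-\tfrac83t+\beta .$$
The function $G$ is decreasing on $[0.3,\frac13]$ and convex on $[\frac13,1]$. Also $G'(\frac12)=0$ and
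$$G(\tfrac12)=\tfrac12\log(\pi e/4)+\tfrac5{36}-\tfrac43+0.816>0.0007 .$$

*The endpoint $b=b_0$.* Since $2\pi e\beta/\alpha>7.5$, it suffices to show $e^{2h(t)}\le7.5(1-t)$. We use (2).

- For $t\le\frac13$, we have $e^{2h(t)}\le4<7.5(1-t)$.
- For $t\ge\frac34$, we have $e^{2h(t)}\le4e^2(1-t)^2\le e^2(1-t)$, and $e^2<7.5$.
- For $t=\frac13+s\in[\frac13,\frac34]$, we have $e^{2h(t)}\le4e^{-10s^2}$ and
$$(1-t)e^{10s^2}\ge\tfrac23-s+\tfrac52s^2\ge\tfrac{17}{30}>\tfrac4{7.5}.\qquad∎$$

Given $\delta\in(0,1)$ and $u\in\mathbb R^N$, let $u^\sharp$ keep the $\lfloor\delta N\rfloor$ coordinates of $u$ of largest absolute value, and be zero elsewhere. Break ties by index.

**Lemma 7.** For all $\varepsilon,\delta\in(0,1)$ there is $\eta>0$ such that the following holds for large $N$. If $u\in\mathbb R^N$ is $\eta$-Gaussian, $U$ is orthogonal, and $R$ is a uniform signed permutation, then
$$P:=\Pr(\|URu\|_\infty\le1)\le\exp\big(\beta(N-|u|^2)-\alpha|u-u^\sharp|^2+\varepsilon N\big).$$

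*Proof.* Otherwise there is a sequence of counterexamples with $\eta\to0$ and $N\to\infty$. The functions $\varphi_u$ are $1$-Lipschitz. By Lévy's continuity theorem we may pass to a subsequence along which $\mu_u\to\mathcal N(0,b)$ weakly and $|u|^2/N\to t$. Here $0\le b\le t\le1$.

For a sufficiently large constant $Z$, eventually fewer than $\lfloor\delta N\rfloor$ coordinates of $u$ exceed $Z$ in absolute value. Thus
$$\limsup|u-u^\sharp|^2/N\le\lim\int\min(x^2,Z^2)\,d\mu_u\le b .$$
It therefore suffices, for a contradiction, to prove $\limsup N^{-1}\log P\le\beta(1-t)-\alpha b$. This is trivial if $b=0$. If $b>0$, then by Lemma 6 it suffices to prove
$$\limsup N^{-1}\log P\le h(t)-\tfrac12\log(2\pi eb).\tag{3}$$

*Comparison with a Gaussian vector.* Fix a small $\rho>0$, and let $g\sim\mathcal N(0,bI_N)$. Let $\Gamma$ be the set of $g$ such that

- $\big||g|^2/N-b\big|\le\rho$, and
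- for some signed permutation $R_g$, all but at most $\rho N$ coordinates of $g-R_gu$ have absolute value at most $\rho$.

Then $\Pr(g\in\Gamma)\to1$. To see this, take finitely many disjoint intervals of length $\rho$ carrying all but $\rho/2$ of the law of $|g_1|$. With probability tending to one, each interval contains equally many $|u_i|$ and $|g_i|$, up to $o(N)$. Match coordinates within each interval, and match their signs.

Let $K=\{v\in[-1,1]^N:|v|=|u|\}$, and let $K^\rho$ be its Euclidean $\rho\sqrt N$-neighborhood. Let $V$ be the set of vectors with at most $\rho N$ nonzero coordinates and norm at most $3\sqrt N$. Put $W=U^{-1}K^\rho+V$.

For fixed $g\in\Gamma$, the event $URR_gu\in K$ has probability $P$, and it implies $Rg\in W$. Both $\Gamma$ and the law of $g$ are invariant under signed permutations. Averaging over $g\in\Gamma$ and bounding the Gaussian density on $\Gamma$ gives
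$$P\cdot\Pr(g\in\Gamma)\le\Pr(g\in\Gamma\cap W)\le(2\pi eb)^{-N/2}e^{\rho N/(2b)}\operatorname{vol}W.\tag{4}$$

*The volume.* Covering $V$ by balls of radius $\rho\sqrt N$ gives
$$\operatorname{vol}W\le\binom N{\lfloor\rho N\rfloor}(7/\rho)^{\rho N}\operatorname{vol}K^{2\rho}.\tag{5}$$
For $v\in K^{2\rho}$, let $\bar v$ be its coordinatewise truncation to $[-1,1]$. Truncation is the nearest-point projection onto the cube, so it is $1$-Lipschitz and fixes $K$. Hence $|v-\bar v|^2\le4\rho^2N$ and $|\bar v|^2\ge|u|^2-4\rho N$. Integrating $\exp(a|\bar v|^2-|v-\bar v|^2/\rho)$ over $\mathbb R^N$ shows that, for each $a\ge0$,
$$\operatorname{vol}K^{2\rho}\le e^{-a|u|^2+4(a+1)\rho N}\Big(\int_{-1}^1e^{av^2}dv+e^a\sqrt{\pi\rho}\Big)^N.\tag{6}$$
Combine (4)–(6). Let $N\to\infty$, then $\rho\to0$, and finally take the infimum over $a$. This gives (3). ∎

## 5. Summing over the lattice

Let $m_0=1/(4\sigma_0)$, which is $50$ or $3$. For $C>0$ put
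$$\ell=\frac2C,\qquad L=\Lambda\ell^2,\qquad q=e^{-\pi^2/L},\qquad \lambda_m=\frac{2q^m}{m(1-q^{2m})},$$
$$A=\frac{\beta L}{2\pi^2\alpha},\qquad A'=\lambda_1\cos(2\pi\sigma_0),$$
and
$$E(C)=\beta+\tfrac12\log\frac\pi L+\log\big((1-q^2)(1-q^4)\big)+L\sigma_0^2-A\Big(1+\log\frac{A'}A\Big)+\sum_{m>m_0}\lambda_m .$$
At $C=C_0$ the values are as follows, with errors below $2\cdot10^{-5}$.

| | $C_0=1.23$ | $C_0=1.18$ |
|---|---|---|
| $L$ | $7.04871$ | $7.65872$ |
| $q$ | $0.24655$ | $0.27564$ |
| $A$ | $0.15751$ | $0.17114$ |
| $A'$ | $0.52475$ | $0.51667$ |
| $\frac12\log(\pi/L)$ | $-0.40406$ | $-0.44556$ |
| $\log((1-q^2)(1-q^4))$ | $-0.06641$ | $-0.08480$ |
| $L\sigma_0^2$ | $0.00018$ | $0.05319$ |
| $A(1+\log(A'/A))$ | $0.34706$ | $0.36023$ |
| $\sum_{m>m_0}\lambda_m$ | $<10^{-5}$ | $<0.004$ |
| $E(C_0)$ | $<-0.001$ | $<-0.017$ |

By continuity, we may fix $C\in(C_0,2)$ with $E:=E(C)<0$. From now on, regularity refers to
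$$\Xi=\{2\pi m\alpha/(\Lambda\ell):m=1,\dots,m_0\}.$$

For $|\sigma|\le\sigma_0$ and $w=\frac12-2\sigma$, let
$$Y=\Big\{y=\ell(z-w\mathbf 1):\ z\in\mathbb Z^n,\ \Big|\sigma\sum_i(z_i-w)\Big|\le\sqrt n,\ |y|^2\le n\Big\}.$$
Since $\ell\ge1$,
$$\#Y\le e^n\Big(\sum_{j\in\mathbb Z}e^{-(j-w)^2}\Big)^n\le e^{3n}.\tag{7}$$

**Lemma 8.** There is a constant $K_0$ such that for every $\varepsilon>0$, all large $n$, all $|\sigma|\le\sigma_0$ and every $\varepsilon$-regular $S$,
$$\sum_{y\in Y}\exp\big(\beta(n-|y|^2)-\alpha|y-S|^2\big)\le e^{(E+K_0\varepsilon)n}.$$

*Proof.* Put $s=\alpha S/(\Lambda\ell)$ and $x=2\pi^2|s|^2/n$. Completing the square gives
$$\beta|y|^2+\alpha|y-S|^2=L|z-w\mathbf 1-s|^2+Axn .$$
Since $w+\sigma=\frac12-\sigma$,
$$|z-w\mathbf 1-s|^2=\sum_i\big(z_i-\tfrac12-(s_i-\sigma)\big)^2-\sigma^2n+2\sigma\sum_i(z_i-w-s_i).$$
The last term is $O(\varepsilon n)$ for large $n$, by the definition of $Y$ and regularity. Extending the summation to all $z\in\mathbb Z^n$, the sum in the lemma is at most
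$$e^{(\beta+L\sigma_0^2-Ax+O(\varepsilon))n}\prod_i\Theta(s_i-\sigma),\qquad \Theta(v):=\sum_{j\in\mathbb Z}e^{-L(j-1/2-v)^2}.\tag{8}$$

Poisson summation and Jacobi's triple product give
$$\Theta(v)=\sqrt{\frac\pi L}\sum_{m\in\mathbb Z}(-1)^mq^{m^2}e^{2\pi imv}=\sqrt{\frac\pi L}\prod_{j\ge1}(1-q^{2j})\,|1-q^{2j-1}e^{2\pi iv}|^2 .$$
Expanding the logarithms,
$$\log\Theta(v)=\tfrac12\log\frac\pi L+\sum_{j\ge1}\log(1-q^{2j})-\sum_{m\ge1}\lambda_m\cos(2\pi mv).\tag{9}$$
Every cosine has a negative coefficient. This is why the one-sided bound in the definition of regularity suffices.

For $m\le m_0$ we have $\cos(2\pi m\sigma)\ge0$, so regularity gives
$$\frac1n\sum_i\cos\big(2\pi m(s_i-\sigma)\big)\ge\cos(2\pi m\sigma)\,e^{-m^2x}-2\varepsilon .$$
For $m=1$ this is at least $\cos(2\pi\sigma_0)e^{-x}-2\varepsilon$. For $2\le m\le m_0$ it is at least $-2\varepsilon$. For $m>m_0$ use the trivial lower bound $-1$. Then (9) yields
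$$\frac1n\sum_i\log\Theta(s_i-\sigma)\le\tfrac12\log\frac\pi L+\log\big((1-q^2)(1-q^4)\big)-A'e^{-x}+\sum_{m>m_0}\lambda_m+O(\varepsilon).$$
Insert this in (8), and use $Ax+A'e^{-x}\ge A(1+\log(A'/A))$, which holds for all real $x$. ∎

## 6. Proof of Theorem 3

Choose the constants in the following order.

1. Choose $\varepsilon\in(0,1)$ with $E+(K_0+10)\varepsilon<0$.
2. Take $r$ and $\kappa$ from Lemma 5.
3. Choose $\delta>0$ so small that $\binom n{\lfloor\delta n\rfloor}(3/\varepsilon)^{\delta n}\le e^{\min(\varepsilon,\kappa/2)n}$ for all $n$.
4. Take $\eta$ from Lemma 7.
5. Take $D$ from Lemma 4.

Now let $n\to\infty$ through $D$-admissible values. All estimates below are uniform in $\sigma$. Since $\|Oy\|_\infty\le1$ implies $|y|^2\le n$, it suffices to prove
$$\Pr\big(\exists y\in Y:\ \|Oy\|_\infty\le1\big)\to0 .\tag{10}$$

**Controlling all sparse patterns.** Consider the cuts $T$ whose nodes all have depth greater than $r$. There are $O(1)$ of them. Let $\mathcal C_T$ be the set of vectors $c=(c_\nu)_{\nu\in T}$ that have at most $\delta n$ nonzero coordinates and satisfy $|c_\nu|^2\le n_\nu$ for all $\nu\in T$. By step 3, it has a deterministic $\varepsilon\sqrt n$-net $\mathcal N_T\subset\mathcal C_T$ of size at most $e^{\min(\varepsilon,\kappa/2)n}$.

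Let $\mathcal G_T$ be the event that $Q_T^{-1}c$ is $\varepsilon$-regular for every $c\in\mathcal N_T$. By Lemma 5, $\mathcal G_T$ fails with probability at most $e^{-\kappa n/2}$.

**One vector and one cut.** For $y\in Y$, let $\mathcal E_{y,T}$ be the event that

- $T(y)=T$,
- no $y_\nu$ with $\nu\in T$ is overloaded, and
- the unsettled nodes of $T$ have total size at most $\varepsilon n$.

Both $\mathcal E_{y,T}$ and $\mathcal G_T$ belong to the $\sigma$-field $\mathcal F_T$ generated by the permutations strictly above $T$.

Condition on $\mathcal F_T$ and suppose $\mathcal E_{y,T}$ holds. The events $\|O_\nu y_\nu\|_\infty\le1$, for $\nu\in T$, are independent. Each $O_\nu$ has the form $UR_\nu$, with $U$ orthogonal and independent of $R_\nu$. So Lemma 7 applies at every settled node of $T$. At an unsettled node we use
$$1\le\exp\big(\beta(n_\nu-|y_\nu|^2)-\alpha|y_\nu-y_\nu^\sharp|^2+\alpha n_\nu\big).$$
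With $c^*=(y_\nu^\sharp)_{\nu\in T}\in\mathcal C_T$, multiplying these bounds gives
$$\Pr(\|Oy\|_\infty\le1\mid\mathcal F_T)\le\exp\big(\beta(n-|y|^2)-\alpha|Q_Ty-c^*|^2+(1+\alpha)\varepsilon n\big).$$

Since $|Q_Ty-c^*|\le\sqrt n$, replacing $c^*$ by a nearest point of $\mathcal N_T$ increases the squared distance by at most $3\varepsilon n$. Also $Q_T$ is orthogonal and $1+4\alpha<9$. Therefore, on $\mathcal E_{y,T}$,
$$\Pr(\|Oy\|_\infty\le1\mid\mathcal F_T)\le e^{9\varepsilon n}\sum_{c\in\mathcal N_T}\exp\big(\beta(n-|y|^2)-\alpha|y-Q_T^{-1}c|^2\big).$$

**Summation.** On $\mathcal G_T$, Lemma 8 applies to every $Q_T^{-1}c$ with $c\in\mathcal N_T$. Summing over $y$ and taking expectations gives
$$\sum_{y\in Y}\Pr\big(\mathcal G_T\cap\mathcal E_{y,T}\cap\{\|Oy\|_\infty\le1\}\big)\le e^{(E+(K_0+10)\varepsilon)n}.$$

If $\|Oy\|_\infty\le1$, then no $y_\nu$ is overloaded, because $O_\nu y_\nu$ is a block of $Oy$. So either $\mathcal E_{y,T(y)}$ holds, or the conclusion of Lemma 4 fails for $y$. By (7), the latter happens for some $y\in Y$ with probability at most $e^{3n}e^{-4n}$. Hence the probability in (10) is at most
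$$e^{-n}+O(1)\big(e^{-\kappa n/2}+e^{(E+(K_0+10)\varepsilon)n}\big),$$
which tends to zero. This proves Theorem 3, and with it Theorems 1 and 2. ∎
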